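\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}^s}
\newcommand{\SN}{S_{\mathcal N}}
\newcommand{\e}{\varepsilon}
\numberwithin{equation}{section}

\title[The nonlocal Neumann Lane--Emden problem]{Short proofs of existence and non-existence for the fractional Lane--Emden equation with nonlocal Neumann conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the fractional Lane--Emden equation in a half-space under a nonlocal Neumann condition. Cinti, Talluri and Weth proved that the critical problem has a non-constant solution and that, in dimension one, bounded subcritical solutions of finite energy vanish. We give short proofs of both results. For the second one, we observe that the Neumann energy is invariant under Kelvin transforms centered on the boundary. This replaces the decay estimates and the Pohozaev identity of the original proof, and yields the result in every dimension and without boundedness.
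\end{abstract}

\maketitle

\section{Introduction}

Let $s\in(0,1)$, $n>2s$ and $1<p\le\frac{n+2s}{n-2s}$. This note concerns the problem
\begin{equation}\label{P}
\begin{cases}
(-\Delta)^su=u^p&\text{in }\R^n_+,\\
u\ge0&\text{in }\R^n_+,\\
\mathcal N_su=0&\text{in }\R^n_-,
\end{cases}
\end{equation}
where $\R^n_\pm=\{x\in\R^n:\pm x_n>0\}$ and
\[
\mathcal N_su(x)=c_{n,s}\int_{\R^n_+}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy
\]
is the nonlocal normal derivative of Dipierro, Ros-Oton and Valdinoci \cite{DRV}. Our purpose is to simplify the proofs of the two main theorems of Cinti, Talluri and Weth \cite{CTW}.

We work in their variational setting. Put $T=\R^{2n}\setminus(\R^n_-)^2$ and, for $\Gamma\subseteq\R^{2n}$,
\[
\E(u;\Gamma)=\iint_\Gamma\frac{(u(x)-u(y))^2}{|x-y|^{n+2s}}\,dx\,dy .
\]
We abbreviate $\E(u)=\E(u;T)$ and write $\E(u,v)$ for the associated bilinear form. With $2^*_s=\frac{2n}{n-2s}$ and $\|u\|=\|u\|_{L^{2^*_s}(\R^n_+)}$, the energy space is
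\[
H=H^s_{\R^n_+}=\{u:\R^n\to\R\text{ measurable}\,:\,\|u\|<\infty,\ \E(u)<\infty\}.
\]

\begin{definition}
A weak solution of \eqref{P} is a function $u\in H$, non-negative in $\R^n_+$, such that
\begin{equation}\label{weak}
\E(u,v)=\int_{\R^n_+}u^pv\,dx\qquad\text{for all }v\in H.
\end{equation}
\end{definition}

As in \cite{CTW}, the factor $c_{n,s}/2$ is omitted from \eqref{weak}; multiplying $u$ by a constant restores it. We begin with the critical exponent.

\begin{theorem}\label{existence}
Let $s\in(0,1)$, $n>2s$ and $p=\frac{n+2s}{n-2s}$. Then \eqref{P} has a non-constant weak solution.
\end{theorem}

The solution comes from the second of the two minimization problems
\[
S=\inf_{0\ne v\in\D}\frac{\E(v;\R^{2n})}{\|v\|^2_{L^{2^*_s}(\R^n)}},\qquad
\SN=\inf_{u\in H,\ \|u\|\ne0}\frac{\E(u)}{\|u\|^2},
\]
where $\D=\{v\in L^{2^*_s}(\R^n):\E(v;\R^{2n})<\infty\}$ is the usual homogeneous Sobolev space. Musina and Nazarov \cite[Theorem 1.3]{MN} showed that $\SN$ is attained whenever it is smaller than $S$, and this is always the case.

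\begin{theorem}\label{strict}
If $s\in(0,1)$ and $n>2s$, then $\SN<S$.
\end{theorem}

Theorems \ref{existence} and \ref{strict} were obtained in \cite{CTW} and, independently, by DelaTorre, Dipierro, Pistoia and Valdinoci \cite{DDPV}. We use the same test functions as these papers. That a lower bound for the energy lost in $(\R^n_-)^2$ suffices is already seen in \cite{DDPV}; we only add that Fatou's lemma provides it without computation. We also include a brief proof of the criterion of Musina and Nazarov, which avoids the Neumann extension operator and the cut-off estimates of \cite{MN,DDPV}.

\medskip

The main simplification occurs below the critical exponent.

\begin{theorem}\label{liouville}
Let $s\in(0,1)$, $n>2s$ and $1<p<\frac{n+2s}{n-2s}$. Then every weak solution of \eqref{P} vanishes a.e.\ in $\R^n$.
\end{theorem}

For $n=1$ and $u\in L^\infty(\R_+)$ this is \cite[Theorem 1.4]{CTW}. The proof there combines a doubling lemma, interior regularity and the fractional analogue \cite{JLX} of the Gidas--Spruck theorem \cite{GS} to obtain pointwise decay, and then derives a Pohozaev identity through two cut-off procedures. The case $n\ge2$ is left open in \cite{CTW}, since no decay is available in the tangential directions.

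Our proof uses none of these tools. An inversion centered at the origin maps every ray from the origin to itself, so it preserves $T$. We show that the corresponding Kelvin transform preserves $\E$. The method of moving spheres can then be applied directly to \eqref{weak}, with no regularity theory and no strong maximum principle. The only results we quote for Theorem \ref{liouville} are the Sobolev and Hardy inequalities in $\R^n$.

The method of moving spheres itself is classical, see \cite{LZ}. Fall and Weth \cite{FW} used it in place of a Pohozaev identity for fractional Dirichlet problems, by way of the Caffarelli--Silvestre extension; they also give a proof that the Kelvin transform is an isometry of $\D$. Versions without the extension appear in \cite{CLZ} and, with a fixed center, in \cite{DQ}. Driving such arguments by an integral inequality is an idea from \cite{Te,CLO}, and Lemma \ref{antisym} below is modeled on the estimates for antisymmetric functions in \cite{JW}. For the nonlocal Neumann condition, Liu and Tan \cite{LT} moved planes orthogonal to the boundary to prove axial symmetry of decaying classical solutions. We have not found the Kelvin invariance of $\E$ in the literature.

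\medskip

Section \ref{s2} treats the critical case. Section \ref{s3} contains two lemmas on the Kelvin transform, from which Theorem \ref{liouville} is deduced in Section \ref{s4}. The last two sections use nothing from Section \ref{s2} except inequality \eqref{SH}.

\section{Existence for the critical exponent}\label{s2}

For $u\in H$, let $\hat u(x)=u(x',|x_n|)$. Reflecting a point of $\R^n_-$ does not increase its distance from any point of $\R^n_+$, so $\E(\hat u;\R^{2n})\le4\E(u)$ and $\hat u\in\D$. The Sobolev inequality and the Hardy inequality $\int_{\R^n}v^2|x|^{-2s}dx\le C\E(v;\R^{2n})$ in $\D$ (see \cite{Li,He}), applied to $\hat u$, give
\begin{equation}\label{SH}
\|u\|^2+\int_{\R^n_+}\frac{u^2}{|x|^{2s}}\,dx\le C\,\E(u)\qquad\text{for all }u\in H.
\end{equation}
In particular $\SN>0$. Throughout this section $\theta=2/2^*_s\in(0,1)$.

\begin{proof}[Proof of Theorem \ref{strict}]
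For $\e\ge0$ let $U_\e(x)=(\e^2+|x-e_n|^2)^{-\frac{n-2s}2}$. If $\e>0$, then $U_\e$ attains $S$ by Lieb's theorem \cite{Li}. Setting $a_\e=\int_{\R^n_+}U_\e^{2^*_s}$ and $b_\e=\int_{\R^n_-}U_\e^{2^*_s}$, we therefore have
\[
\E(U_\e)-S\|U_\e\|^2=S\big[(a_\e+b_\e)^\theta-a_\e^\theta\big]-\E\big(U_\e;(\R^n_-)^2\big).
\]
As $\e\to0$, we have $a_\e\to\infty$ and $b_\e\le b_0<\infty$, because $U_0^{2^*_s}=|x-e_n|^{-2n}$. Since $\theta<1$, the bracket tends to $0$. By Fatou's lemma,
\[
\liminf_{\e\to0}\E\big(U_\e;(\R^n_-)^2\big)\ge\E\big(U_0;(\R^n_-)^2\big)>0,
\]
as $U_0$ is not constant in $\R^n_-$. Hence $\E(U_\e)<S\|U_\e\|^2$ for small $\e>0$.
\end{proof}

At this point one could quote \cite[Theorem 1.3]{MN}. We give instead a direct argument, following the familiar scheme of extracting a non-zero weak limit and splitting it off (compare \cite{Li,FJX}). We use that $(H,\E)$ is a Hilbert space \cite[Section 4]{MN}, and two general facts.
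\begin{itemize}
\item[(a)] \cite{Ge,PP} If $(v_k)$ is bounded in $\D$ and does not tend to $0$ in $L^{2^*_s}(\R^n)$, then there are $r_k>0$ and $x^k\in\R^n$ such that a subsequence of $r_k^{(n-2s)/2}v_k(x^k+r_k\,\cdot)$ has a non-zero weak limit in $\D$.
\item[(b)] \cite{BL} If $1\le r<\infty$, $(f_k)$ is bounded in $L^r$ and $f_k\to f$ a.e., then $\int|f_k|^r=\int|f|^r+\int|f_k-f|^r+o(1)$.
\end{itemize}
We pass to subsequences freely. By local compactness, weakly convergent sequences in $\D$ may then be assumed to converge a.e.

\begin{proof}[Proof of Theorem \ref{existence}]
Take $u_k\in H$ with $\|u_k\|=1$ and $\E(u_k)\to\SN$, and apply (a) to $\hat u_k$. Since $\hat u_k$ is even, we may assume $x^k_n\ge0$. Since the quotient defining $\SN$ is invariant under dilations and horizontal translations, we may also assume $r_k=1$ and $x^k=d_ke_n$. Thus
\[
\hat u_k(\cdot+d_ke_n)\rightharpoonup v\ne0\quad\text{in }\D,\qquad d_k\to d\in[0,\infty].
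\]

Suppose that $d=\infty$. Let $v_k=u_k(\cdot+d_ke_n)$, and let $\Omega_k=\{x_n>-d_k\}$ and $T_k=\R^{2n}\setminus(\R^n\setminus\Omega_k)^2$. These sets exhaust $\R^n$ and $\R^{2n}$, so $v_k\to v$ a.e.\ and $\mu=\int_{\R^n}|v|^{2^*_s}\in(0,1]$. Applying (b) to $\chi_{\Omega_k}v_k$ gives $\int_{\Omega_k}|v_k-v|^{2^*_s}\to1-\mu$. Applying it in $L^2(\R^{2n})$ to $\chi_{T_k}(v_k(x)-v_k(y))|x-y|^{-(n+2s)/2}$ gives
\[
\E(u_k)\ge\E(v;\R^{2n})+\E(v_k-v;T_k)+o(1)\ge S\mu^\theta+\SN(1-\mu)^\theta+o(1).
\]
This is impossible, because $S>\SN$, $\mu>0$ and $\mu^\theta+(1-\mu)^\theta\ge1$.

Hence $d<\infty$. Let $u$ be the weak limit of $u_k$ in $H$. Then $\hat u_k\rightharpoonup\hat u=v(\cdot-de_n)\neq0$, so $\mu=\|u\|^{2^*_s}\in(0,1]$. By (b),
\[
\E(u_k)=\E(u)+\E(u_k-u)+o(1)\ge\SN\big[\mu^\theta+(1-\mu)^\theta\big]+o(1).
\]
This forces $\mu=1$, so $u$ attains $\SN$. So does $|u|$, since $\E(|u|)\le\E(u)$. By the Euler--Lagrange equation, $\SN^{1/(p-1)}|u|$ satisfies \eqref{weak}. It is not constant, being a non-zero element of $L^{2^*_s}(\R^n_+)$.
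\end{proof}

\section{Kelvin invariance of the energy}\label{s3}

For $\lambda>0$, let $B_\lambda=\{|x|<\lambda\}$ and $B_\lambda^+=B_\lambda\cap\R^n_+$, and set
\[
x^\lambda=\frac{\lambda^2x}{|x|^2},\qquad u_\lambda(x)=\Big(\frac\lambda{|x|}\Big)^{n-2s}u(x^\lambda).
\]
The inversion $x\mapsto x^\lambda$ preserves $\R^n_+$ and $\R^n_-$, and its Jacobian is $(\lambda/|x|)^{2n}$. Moreover $(u_\lambda)_\lambda=u$ and $\|u_\lambda\|=\|u\|$.

The idea is to remove the singularity of the kernel in a way that respects inversions. For $\e\in(0,1)$ define
\[
K_\e(x,y)=\frac{\chi_T(x,y)}{\big(|x-y|^2+\e|x||y|\big)^{\frac{n+2s}2}},\qquad m_\e(x)=\int_{\R^n}K_\e(x,y)\,dy .
\]
The factor $\chi_T$ does not change if either variable is inverted. Hence the elementary identities
\[
|x^\lambda-y^\lambda|=\frac{\lambda^2|x-y|}{|x||y|},\qquad
\frac{|x|^2}{\lambda^2}|x^\lambda-y|^2=|x-y|^2+\frac{(\lambda^2-|x|^2)(\lambda^2-|y|^2)}{\lambda^2}
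\]
and $|x^\lambda|=\lambda^2/|x|$ yield
\begin{align}
K_\e(x^\lambda,y^\lambda)&=\Big(\frac{|x||y|}{\lambda^2}\Big)^{n+2s}K_\e(x,y),\label{K1}\\
\Big(\frac\lambda{|x|}\Big)^{n+2s}K_\e(x^\lambda,y)&\le K_\e(x,y)\qquad\text{for }x,y\in B_\lambda\setminus\{0\}.\label{K2}
\end{align}
The function $m_\e$ is positively homogeneous of degree $-2s$. Since $|x-y|^2+\e|x||y|\ge\frac\e4(|x|+|y|)^2$, it satisfies $m_\e(x)\le C_\e|x|^{-2s}$.

Let $\E_\e$ be the form obtained from $\E$ by replacing its kernel with $K_\e$. For $u,v\in L^2(m_\e\,dx)$ we may expand the product and write
\begin{equation}\label{split}
\E_\e(u,v)=2\int_{\R^n}m_\e\,uv\,dx-2\iint_{\R^{2n}}K_\e(x,y)u(x)v(y)\,dx\,dy,
\end{equation}
both integrals being absolutely convergent by the Cauchy--Schwarz inequality. This applies to all $u,v\in H$. Indeed, $\int_{\R^n_+}m_\e u^2<\infty$ by \eqref{SH}, and $u(x)^2\le2(u(x)-u(y))^2+2u(y)^2$ gives
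\[
\int_{\R^n_-}m_\e u^2\,dx=\int_{\R^n_-}\int_{\R^n_+}K_\e(x,y)u(x)^2\,dy\,dx\le2\E(u)+2\int_{\R^n_+}m_\e u^2\,dy .
\]
Finally, as $\e\downarrow0$, monotone convergence gives $\E_\e(u)\uparrow\E(u)$ for every measurable $u$. By polarization, $\E_\e(u,v)\to\E(u,v)$ for $u,v\in H$.

\begin{lemma}\label{kelvin}
If $u,v\in H$ and $\lambda>0$, then $u_\lambda,v_\lambda\in H$ and $\E(u_\lambda,v_\lambda)=\E(u,v)$.
\end{lemma}

\begin{proof}
We have $u_\lambda(x^\lambda)=(|x|/\lambda)^{n-2s}u(x)$ and, by homogeneity, $m_\e(x^\lambda)=(|x|/\lambda)^{4s}m_\e(x)$. Substitute $x^\lambda$ for $x$ in $\int m_\e u_\lambda^2\,dx$. The powers of $|x|/\lambda$ add up to $4s+2(n-2s)-2n=0$, so this integral equals $\int m_\e u^2\,dx$. In particular, \eqref{split} applies to $u_\lambda$. Next substitute $(x^\lambda,y^\lambda)$ for $(x,y)$ in $\iint K_\e(x,y)u_\lambda(x)u_\lambda(y)\,dx\,dy$. By \eqref{K1}, the powers of $|x||y|/\lambda^2$ add up to $(n+2s)+(n-2s)-2n=0$, so this integral is also the same for $u_\lambda$ as for $u$. Thus $\E_\e(u_\lambda)=\E_\e(u)$. Let $\e\downarrow0$ and polarize.
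\end{proof}

\begin{lemma}\label{antisym}
Let $z\in H$ satisfy $z_\lambda=-z$, and let $w=z^+\chi_{B_\lambda}$. Then $w\in H$ and $\E(w)\le\E(z,w)$.
\end{lemma}

\begin{proof}
Since $0\le w\le|z|$, we have $\|w\|<\infty$ and $w\in L^2(m_\e\,dx)$. As $(z-w)w=0$, formula \eqref{split} reduces to
\[
\E_\e(z-w,w)=-2\int_{B_\lambda}w(y)\bigg(\int_{\R^n}K_\e(x,y)(z-w)(x)\,dx\bigg)dy .
\]
Now $z-w$ equals $-z^-$ in $B_\lambda$ and $z$ outside, where $z^\pm=\max\{\pm z,0\}$. For a.e.\ $y\in B_\lambda$, inverting and using $z_\lambda=-z$ and \eqref{K2}, we find
\[
\int_{\R^n\setminus B_\lambda}K_\e(x,y)z(x)\,dx=-\int_{B_\lambda}\Big(\frac\lambda{|x|}\Big)^{n+2s}K_\e(x^\lambda,y)z(x)\,dx\le\int_{B_\lambda}K_\e(x,y)z^-(x)\,dx .
\]
So the inner integral above is non-positive, and $\E_\e(w)\le\E_\e(z,w)$. The Cauchy--Schwarz inequality then gives $\E_\e(w)\le\E_\e(z)\le\E(z)$. Letting $\e\downarrow0$, we obtain first $w\in H$ and then $\E(w)\le\E(z,w)$.
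\end{proof}

\section{Moving spheres and the Liouville-type theorem}\label{s4}

\begin{proof}[Proof of Theorem \ref{liouville}]
Let $u$ be a weak solution. Since $p$ is subcritical,
\[
\tau:=n+2s-p(n-2s)>0\qquad\text{and}\qquad q:=\frac{n(p-1)}{2s}<2^*_s .
\]
In particular, $u^q$ is integrable on bounded subsets of $\R^n_+$. We shall prove that
\[
\Lambda=\{\lambda>0:\ u\le u_\lambda\text{ a.e.\ in }B_\lambda^+\}
\]
is all of $(0,\infty)$.

\smallskip
\emph{Step 1: a criterion for $\lambda\in\Lambda$.} By Lemmas \ref{kelvin} and \ref{antisym}, applied with $z=u-u_\lambda$, the function $w=(u-u_\lambda)^+\chi_{B_\lambda}$ and its Kelvin transform $w_\lambda$ belong to $H$. Testing \eqref{weak} with $w_\lambda$ and inverting, we get
\[
\E(u_\lambda,w)=\E(u,w_\lambda)=\int_{\R^n_+}u^pw_\lambda\,dx=\int_{B^+_\lambda}\Big(\frac\lambda{|x|}\Big)^\tau u_\lambda^p\,w\,dx .
\]
On the set
\[
A_\lambda=\big\{x\in B_\lambda^+:\ u^p>(\lambda/|x|)^\tau u_\lambda^p\big\}
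\]
we have $u>u_\lambda\ge0$ and $u^p-(\lambda/|x|)^\tau u_\lambda^p\le u^p-u_\lambda^p\le pu^{p-1}w$. Therefore Lemma \ref{antisym}, \eqref{weak} and H\"older's inequality give
\begin{align*}
\SN\|w\|^2\le\E(u-u_\lambda,w)&=\int_{B_\lambda^+}\Big(u^p-\Big(\frac\lambda{|x|}\Big)^\tau u_\lambda^p\Big)w\,dx\\
&\le p\int_{A_\lambda}u^{p-1}w^2\,dx\le p\Big(\int_{A_\lambda}u^q\,dx\Big)^{\frac{2s}n}\|w\|^2 .
\end{align*}
Consequently,
\begin{equation}\label{crit}
\int_{A_\lambda}u^q\,dx<\Big(\frac{\SN}p\Big)^{\frac n{2s}}\quad\Longrightarrow\quad\lambda\in\Lambda .
\end{equation}
As $A_\lambda\subseteq B_\lambda^+$, all small $\lambda$ belong to $\Lambda$.

\smallskip
\emph{Step 2: $\Lambda$ is closed and open in $(0,\infty)$.} We have $u_\lambda=\lambda^{2s-n}u_1(\cdot/\lambda^2)$, and dilations act continuously on $L^{2^*_s}(\R^n_+)$. So every sequence $\lambda_k\to\lambda>0$ has a subsequence along which $u_{\lambda_k}\to u_\lambda$ a.e.\ in $\R^n_+$. This shows that $\Lambda$ is closed.

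Now let $\lambda\in\Lambda$ and take such a subsequence. At a.e.\ $x\in B_\lambda^+$ with $u(x)>0$, the condition $\tau>0$ gives the strict inequality
\[
u(x)^p\le u_\lambda(x)^p<(\lambda/|x|)^\tau u_\lambda(x)^p,
\]
so $x\notin A_{\lambda_k}$ for large $k$. The same is clearly true if $u(x)=0$ or $|x|>\lambda$. By dominated convergence $\int_{A_{\lambda_k}}u^q\to0$, and \eqref{crit} gives $\lambda_k\in\Lambda$ for large $k$. Thus no sequence outside $\Lambda$ converges to $\lambda$, and $\Lambda$ is open.

\smallskip
\emph{Step 3: conclusion.} By connectedness, $\Lambda=(0,\infty)$. Hence, for every $\lambda>0$,
\[
\int_{B_\lambda^+}u^{2^*_s}\,dx\le\int_{B_\lambda^+}u_\lambda^{2^*_s}\,dx=\int_{\R^n_+\setminus B_\lambda}u^{2^*_s}\,dx .
\]
Letting $\lambda\to\infty$ shows that $u=0$ a.e.\ in $\R^n_+$. Then \eqref{weak} with $v=u$ gives $\E(u)=0$, so $u=0$ a.e.\ in $\R^n_-$ as well.
\end{proof}

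\end{document}
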